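\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}
\newcommand{\tIII}{\mathrm{III}}
\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title{On tensor factorizations of spatial Arveson systems\\
(refinement and uniqueness)}
\author{Claude}
\date{Autonomous unpublished manuscript}
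\maketitle

\begin{abstract}
Any two tensor factorizations of a spatial Arveson system have isomorphic
refinements. Hence primes cancel, and a prime factorization is unique whenever
it exists. It need not exist.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\hfill\parbox{10cm}{\small\textit{%
\dots the outstanding r\^ole of tensor products in the theory of product
systems is reduced since there exist product systems of type $\tII_1$ not
isomorphic to any nontrivial tensor product\dots}\\
\mbox{}\hfill V.~Liebscher \cite[Sect.~1]{Li}}

\medskip

Arveson systems classify $E_0$-semigroups up to cocycle conjugacy \cite{Ar}.
Their isomorphism classes form a commutative monoid under the tensor product,
and the classification problem asks for the structure of this monoid. Its type
$\tI$ part is the additive monoid $\{0,1,\dots,\infty\}$, via the index. The
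next case is that of \emph{spatial} systems, those that have a unit (types
$\tI$ and $\tII$).

One might hope that a system of type $\tII_n$ is the product of a system of
type $\tII_0$ and a system of type $\tI_n$. This is false. Liebscher \cite{Li}
found a system of type $\tII_1$ with no nontrivial factorization. Markiewicz
and Powers \cite{MP} and Tsirelson \cite{Ts08} found systems of type $\tII_1$
with too few automorphisms to be such products; in Tsirelson's example the
gauge group is not even transitive on the normalized units. Jankowski,
Markiewicz and Powers \cite{JMP} found uncountably many prime systems of type
$\tII_0$.

These results say that particular systems do not factor. They do not say how
two factorizations of one system are related. As far as I know, it has been
open whether a product of two primes determines the two primes, and whether a
factor of type $\tI_1$ can be cancelled.

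The main result (Theorem \ref{main}) is that any two factorizations of a
spatial system have isomorphic refinements. No assumption is made on the index
or on the way the system is constructed. In the absence of type $\tI$ factors
the two factorizations have a common refinement inside the system itself
(Theorem \ref{strict}). Unique factorization and cancellation follow. So does
a description of the action of the gauge group of a product on its units, in
terms of the factors. The situation resembles de~Rham's decomposition of a
Riemannian manifold, with type $\tI$ as the Euclidean factor. Other relatives
are the strict refinement property of \cite{CJT} and the unique factorization
of certain $\tII_1$ factors \cite{OP}.

Two limits should be stated. Prime factorizations need not exist, and tensor
square roots need not be unique (Theorem \ref{limits}). Systems of type
$\tIII$ are not treated; I do not know whether they have the refinement
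property.

The proof starts from the observation of Tsirelson and Liebscher that a unit
defines a random closed set of times \cite{Ts04,Li}. A factorization colours
this set in two colours. The sets belonging to the two factors may intersect;
this is why the tensor product differs from the spatial product
\cite{BLMS,Li15}. We therefore colour only \emph{first points}. At a
non-isolated first point the colour is recorded twice, and the no-cloning
argument of quantum theory \cite{WZ} makes any two colourings commute.
Isolated points are handled by the geometry of two projections \cite{Hal}.

\section[Definitions, known facts, and the results stated]
{\raggedright Definitions, known facts, and the results stated}\label{sec:1}

We use the definition of a product system in \cite[3.1.1]{Ar}, but admit the
\emph{trivial} system, whose fibres are one-dimensional. For a separable
Hilbert space $L$, let $\Ga(L)$ be the type $\tI$ system of Fock spaces over
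$L_2((0,t);L)$.

\begin{definition}
A system $A$ is a \emph{factor} of $E$, or \emph{divides} $E$, if
$E\cong A\otimes B$ for some $B$. A nontrivial system $E$ is \emph{prime} if
$E\cong A\otimes B$ forces $A$ or $B$ to be trivial. A system is
\emph{reduced} if $\Ga(\C)$ does not divide it.
\end{definition}

Every unit of $A\otimes B$ is the tensor product of a unit of $A$ and a unit
of $B$ \cite{Ar89}. Hence factors of spatial systems are spatial, the
classical (maximal type $\tI$) part of $A\otimes B$ is the product of the
classical parts, the index is additive, and factors of type $\tI$ systems are
of type $\tI$. Thus $\Ga(\C)$ is the only prime of type $\tI$, and all other
primes are reduced.

\begin{theorem}\label{main}
Let $A,B,C,D$ be spatial Arveson systems with $A\otimes B\cong C\otimes D$.
Then there are spatial systems $E_{11},E_{12},E_{21},E_{22}$ such that
\begin{align*}
A&\cong E_{11}\otimes E_{12}, & B&\cong E_{21}\otimes E_{22},\\
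C&\cong E_{11}\otimes E_{21}, & D&\cong E_{12}\otimes E_{22}.
\end{align*}
\end{theorem}

The proof is given in Sect.~\ref{sec:6}.

Fix a normalized unit $u$ of $E$. A \emph{decomposition} $E=A\otimes B$ is an
isomorphism, used to identify the two sides. We write $u=u^A\otimes u^B$ with
normalized units, and identify $A$ with $A\otimes u^B\subset E$ and $B$ with
$u^A\otimes B\subset E$. Subsystems that arise in this way are \emph{factors
through $u$}.

\begin{theorem}\label{strict}
Let $E=A\otimes B=C\otimes D$ be two decompositions, and suppose that at least
one of $A,B,C,D$ is reduced. Then the projections onto these four subsystems
commute. Inside $C\otimes D$,
\[
A=(A\cap C)\otimes(A\cap D),\qquad B=(B\cap C)\otimes(B\cap D),
\]
and inside $A\otimes B$,
\[
C=(A\cap C)\otimes(B\cap C),\qquad D=(A\cap D)\otimes(B\cap D).
\]
\end{theorem}

The proof is given in Sect.~\ref{sec:7}. Below, infinite tensor products are
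taken relative to chosen normalized units.

\begin{corollary}\label{arith}
The following hold for spatial Arveson systems.

(a) A prime that divides $A\otimes B$ divides $A$ or $B$.

(b) If $F$ is a finite product of primes, for instance $F=\Ga(\C^n)$, then
$F\otimes A\cong F\otimes B$ implies $A\cong B$.

(c) If two finite or countable products of primes are isomorphic, then each
prime occurs in both the same number of times.

(d) A system of finite index is $\Ga(\C^n)\otimes E'$ with $E'$ reduced. For a
given unit, these two subsystems are unique. In particular $n$ and the
isomorphism class of $E'$ are unique.

(e) In a reduced system the factors through $u$ form a Boolean algebra under
inclusion.
\end{corollary}

The units of $E$, taken up to scalar multiples $e^{ct}$, form an affine
Hilbert space. Let $\Mot(E)$ be the group of its motions induced by
automorphisms of $E$. This is the group studied in \cite{Ts08,MP}.

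\begin{corollary}\label{gauge}
(a) Let $A,B$ be spatial, with no common nontrivial factor. Every automorphism
of $A\otimes B$ has the form $(\theta^A\otimes\theta^B)\chi$, where
$\theta^A,\theta^B$ are automorphisms of $A,B$, and $\chi$ is the identity on
$A\otimes u^B$ and on $u^A\otimes B$. Moreover,
$\Mot(A\otimes B)=\Mot(A)\times\Mot(B)$.

(b) If $F$ is a prime of type $\tII$, then
$\Mot(F^{\otimes m})=\Mot(F)^m\rtimes S_m$.

(c) The gauge group of a finite product of spatial primes is transitive on
normalized units if and only if the gauge group of each of these primes is.
\end{corollary}

Both corollaries are proved in Sect.~\ref{sec:8}. The next theorem, proved in
Sect.~\ref{sec:9}, shows that refinement cannot be improved to the existence
of prime factorizations.

\begin{theorem}\label{limits}
(a) For every $m\ge2$ there are systems $E,F$ of type $\tII_0$, with $F$
prime, such that $E\otimes F^{\otimes r}\cong E$ if and only if $m$ divides
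$r$.

(b) Some systems of type $\tII_0$ have no prime factor.
\end{theorem}

For $m=2$ the systems $E$ and $E\otimes F$ are not isomorphic, although each
divides the other and their tensor squares are isomorphic.

We turn to notation. For a bounded interval $I\subset(0,\infty)$ put
$E_I=E_{|I|}$; endpoints are ignored. If $\cP$ is a finite partition of $I$
into intervals (\emph{cells}), then $E_I=\bigotimes_{J\in\cP}E_J$, and an
operator on $E_J$ also acts on $E_I$. Given operators $T_t$ on $E_t$, we write
$T_J$ for $T_{|J|}$ acting on $E_J$. The symbol $T_{<J}$ refers to the part of
$I$ to the left of $J$, and means $1$ if that part is empty. We write
$I=I'I''$ when $I$ is cut into a left part $I'$ and a right part $I''$.
\emph{Sums $\sum_J$ run over the cells of $\cP$. Limits are strong limits
along the partitions of $I$, ordered by refinement.}

A family $(T_t)$ is \emph{multiplicative} if $T_{s+t}=T_s\otimes T_t$ and
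$T_tu_t=u_t$. By a \emph{subsystem} we mean a multiplicative family of
orthogonal projections, or the family of their ranges. The subsystem $\C u$ is
denoted by $\Om$. Every subsystem commutes with all $\Om_J$.

Measurability will never need checking. The maps $\xi\mapsto\xi\otimes u$
embed all the fibres into one Hilbert space $H$, and the Borel structure of
$E$ is inherited from $(0,\infty)\times H$. A multiplicative family of
contractions, also between two systems with chosen units, is the restriction
of a single operator.

Two more known facts are needed; see \cite[Sect.~3]{Li}, \cite[Sect.~6]{Ts04}
and \cite{BLM}. The first is continuity:
\begin{equation}\label{cont}
\max_{J\in\cP}\|(1-\Om_J)\xi\|\to0\qquad\text{for every }\xi\in E_I .
\end{equation}
The second concerns the projection
\begin{equation}\label{pi}
\pi_I=1-\Om_I-\bigvee_{I=I'I''}(1-\Om_{I'})(1-\Om_{I''}) .
\end{equation}
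The classical part of $E$ is $\Ga(K)$, with vacuum $u$, for a Hilbert space
$K$ whose dimension is the index; and the range of $\pi_I$ is its one-particle
space $L_2(I;K)$.

For a projection $r$ on $K$, let $\pi_I(r)$ project onto $L_2(I;rK)$. Then
\begin{equation}\label{picut}
\pi_{I'I''}(r)=\pi_{I'}(r)\,\Om_{I''}+\Om_{I'}\,\pi_{I''}(r).
\end{equation}
A subsystem $P$ commutes with $\pi_I$. On the one-particle space it commutes
with shifts and with restrictions to intervals, so $P_I\pi_I=\pi_I(p)$ for a
projection $p$ on $K$. For a decomposition $E=A\otimes B$ we have
$K=K_A\oplus K_B$.

It helps to think of $\Om_I$ as the event that a random closed set misses $I$,
and of $\pi_I$ as the event that it has exactly one point in $I$. The proofs
use only the projections.

\section[A toy model]{\raggedright A toy model}\label{sec:2}

This section is only an explanation. Let $p,q$ be projections on a Hilbert
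space $K$. Suppose that a subspace of $K\otimes K$ is invariant under
$p\otimes1$, $1\otimes p$, $q\otimes1$ and $1\otimes q$, and that on this
subspace
\[
p\otimes1=1\otimes p,\qquad q\otimes1=1\otimes q .
\]
Then these operators commute on the subspace, since $p$ can be read on the
left and $q$ on the right. Properties that are recorded twice are compatible.
This will happen at non-isolated points.

An isolated point records its colour only once. Accordingly,
$\Ga(\C^2)=\Ga(L)\otimes\Ga(L^\perp)$ for every line $L$, and these
decompositions do not commute. However, an infinite sequence of particles
cannot lie entirely in $L$ and also entirely in a different line. So only
finitely many particles can be in such an ambiguous position, and the
ambiguity can be rotated away.

\section[Two factors seldom meet]{\raggedright Two factors seldom meet}
\label{sec:3}

For a decomposition $E=A\otimes B$ we always write
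\[
P=1\otimes\Om^B,\qquad P'=\Om^A\otimes1,\qquad M_J=(1-P_J)(1-P'_J).
\]
Thus $P,P'$ project onto $A,B$, and $PP'=\Om$. They act on $K$ as $p$ and
$p'=1-p$. We have
\begin{equation}\label{four}
1-\Om_J=(P_J-\Om_J)+(P'_J-\Om_J)+M_J .
\end{equation}
For a second decomposition $E=C\otimes D$ we use $Q,Q',q,q'$ in the same way.

\begin{lemma}\label{coll}
For each partition $\cP$ of $I$ let $(a_J)_{J\in\cP}$ be pairwise orthogonal
projections on $A_I$. Then $\sum_J a_J\otimes(1-\Om^B_J)\to0$.
\end{lemma}

\begin{proof}
The sum is a projection. Its expectation in a vector $\xi\otimes\eta$ is at
most $\|\xi\|^2\max_J\|(1-\Om_J^B)\eta\|^2$, which tends to $0$ by
\eqref{cont}. Such vectors are total.
\end{proof}

For any subsystem $R$, the projections $R_{<J}(1-R_J)$ are pairwise orthogonal
and their sum is $1-R_I$.

\begin{lemma}\label{first}
Let $R=R^A\otimes R^B$, where $R^A,R^B$ are subsystems of $A,B$. Then
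\begin{gather*}
\sum_J R_{<J}(1-R_J)M_J\to0,\tag{a}\\
1-R_I=\bigvee_{J\subset I}(1-R_J)(1-M_J).\tag{b}
\end{gather*}
\end{lemma}

\begin{proof}
All the projections involved commute. The $J$-th term of (a) is at most
\[
R^A_{<J}(1-R^A_J)\otimes(1-\Om^B_J)+(1-\Om^A_J)\otimes R^B_{<J}(1-R^B_J),
\]
so (a) follows from Lemma \ref{coll}. By (a),
$1-R_I=\lim\sum_JR_{<J}(1-R_J)(1-M_J)$. This gives `$\le$' in (b), and the
other inequality is clear.
\end{proof}

Taking $R=\Om$ in (a) and $R=P$ in (b), we get
\begin{equation}\label{special}
\sum_J\Om_{<J}M_J\to0,\qquad 1-P_I=\bigvee_{J\subset I}(P'_J-\Om_J).
\end{equation}

\section[The colour of the first point]
{\raggedright The colour of the first point}\label{sec:4}

\begin{definition}
A \emph{colouring} is a family $X=(X_t)$ of projections $X_t\le1-\Om_t$,
commuting with all $\Om_J$, such that
\[
X_{I'I''}=X_{I'}+\Om_{I'}X_{I''}.
\]
Its \emph{complement} is the colouring $X^c=1-\Om-X$. Its \emph{subsystem}
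$\sub X$ is given by
\[
1-\sub X_I=\bigvee_{J\subset I}X^c_J .
\]
\end{definition}

Informally, $X_I$ tests a property of the first point in $I$, and $\sub X_I$
says that the first point of every subinterval has this property. The family
$\sub X$ is multiplicative because $X^c_{J'J''}\le X^c_{J'}\vee X^c_{J''}$.

For every partition, $X_I=\sum_J\Om_{<J}X_J$. Two colourings $X,Y$
\emph{commute} if $X_IY_I=Y_IX_I$ for all $I$. In that case $X_I$ commutes
with $Y_J$ for all $I,J$, as one sees by cutting at the four endpoints. Then
$XY$ is a colouring, and
\begin{equation}\label{meet}
\sub{XY}=\sub X\sub Y=\sub Y\sub X .
\end{equation}
A sum of orthogonal colourings is a colouring.

Suppose that projections $T_t\le1-\Om_t$ commute with all $\Om_J$ and satisfy
$T_{I'I''}\le T_{I'}+\Om_{I'}T_{I''}$. Then the projections
$\sum_J\Om_{<J}T_J$ increase with $\cP$, and their limit is a colouring that
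dominates $T$. This applies to $T=P-\Om$ for any subsystem $P$, and by
\eqref{picut} to $T=\pi(r)$. We get the colourings
\[
X^P_I=\lim\sum_J\Om_{<J}(P_J-\Om_J),\qquad
\iota_I(r)=\lim\sum_J\Om_{<J}\pi_J(r).
\]
Put $\iota=\iota(1)$ and $\nu=\iota^c$; these say that the first point is,
respectively is not, isolated. Multiplying the approximating sums, we find
that $\iota(r)\iota(s)=\iota(rs)$ for commuting $r,s$, that $X^P$ commutes
with $\iota$, and that
\begin{equation}\label{splitX}
X^P=X^P\nu+\iota(p).
\end{equation}

\begin{lemma}\label{recover}
For a decomposition $E=A\otimes B$ we have $(X^P)^c=X^{P'}$, $\sub{X^P}=P$ and
$\sub{X^{P'}}=P'$. In particular, the subsystem $A$ determines the subsystem
$B$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{four} and \eqref{special}. Next,
$P'_J-\Om_J\le X^{P'}_J\le1-P_J$. By \eqref{special} the join of the
$X^{P'}_J$ over $J\subset I$ is therefore $1-P_I$, that is, $\sub{X^P}=P$. The
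last equality is symmetric.
\end{proof}

Here is the no-cloning argument.

\begin{proposition}\label{clone}
For any two decompositions $E=A\otimes B=C\otimes D$, the colourings $X^P\nu$
and $X^Q\nu$ commute.
\end{proposition}

\begin{proof}
Put $d_J=1-\Om_J-\pi_J$. Then $\nu_I=\lim\sum_J\Om_{<J}d_J$, so
\[
(X^P\nu)_I=\lim\sum_J\Om_{<J}d_JP_J,\qquad
(X^Q\nu)_I=\lim\sum_J\Om_{<J}d_JQ_J .
\]
By separability, countably many cuts $J=J'_kJ''_k$ suffice in the join
\eqref{pi}. Hence $d_J=\sum_kb_k$, where the $b_k$ are pairwise orthogonal
projections in the commutative algebra generated by the $\Om$'s, and
\[
b_k\le(1-\Om_{J'_k})(1-\Om_{J''_k}).
\]
We read the first colour to the left of the cut and the second to the right:
\[
\hat P_J=\sum_kb_kP_{J'_k},\qquad \hat Q_J=\sum_kb_kQ_{J''_k}.
\]
These two projections commute.

Clearly $d_JP_J\le\hat P_J\le d_J$. Also $\hat P_JP'_J=0$, because
$P_{J'_k}P'_J\le\Om_{J'_k}$, which is orthogonal to $b_k$. By \eqref{four},
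\[
d_JP_J\le\hat P_J\le d_J(1-P'_J)\le d_JP_J+M_J .
\]
So \eqref{special} gives $(X^P\nu)_I=\lim\sum_J\Om_{<J}\hat P_J$. In the same
way, $(X^Q\nu)_I=\lim\sum_J\Om_{<J}\hat Q_J$. For each partition the two sums
commute, since terms with different $J$ lie under the orthogonal projections
$\Om_{<J}(1-\Om_J)$. Therefore the limits commute.
\end{proof}

\begin{proposition}\label{factor}
Let $E=A\otimes B$, and let a colouring $Y$ commute with $X^P$. Then
$\sub{YX^P}\subset A$, $\sub{YX^{P'}}\subset B$, and inside $A\otimes B$,
\[
\sub Y=\sub{YX^P}\otimes\sub{YX^{P'}} .
\]
\end{proposition}

\begin{proof}
Put $R=\sub Y$. By Lemma \ref{recover} and \eqref{meet}, $R$ commutes with $P$
and $P'$, and $RP=\sub{YX^P}$, $RP'=\sub{YX^{P'}}$. Let $\tilde R$ be the
tensor product of these two subsystems. Then $\tilde R_J$ and $R_J$ agree on
the range of $P_J\vee P'_J=1-M_J$. By Lemma \ref{first}(b),
\[
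1-\tilde R_I=\bigvee_{J\subset I}(1-R_J)(1-M_J)\le1-R_I .
\]
Conversely, let $I_0\subset I$. The colouring $Y$ commutes with all $M_J$, by
Lemma \ref{recover}. Using partitions of $I_0$ and \eqref{special}, we get
\[
Y^c_{I_0}=\sum_J\Om_{<J}Y^c_J=\lim\sum_J\Om_{<J}Y^c_J(1-M_J).
\]
Each term is dominated by $(1-R_J)(1-M_J)$. Hence
$Y^c_{I_0}\le1-\tilde R_I$. Taking the join over $I_0$ gives
$1-R_I\le1-\tilde R_I$.
\end{proof}

\section[Isolated points]{\raggedright Isolated points}\label{sec:5}

For an operator $k$ on $K$, let $k_J$ act as $1\otimes k$ on the range of
$\pi_J$ and as the identity on its orthogonal complement in $E_J$. Put
$k_\cP=\bigotimes_{J\in\cP}k_J$. The map $k\mapsto k_\cP$ preserves products.

Let $0\le k\le1$. Then $k_{J'}\otimes k_{J''}$ is a positive contraction that
agrees with $k_{J'J''}$ on the range of $\pi_{J'J''}$, so
$k_{J'}\otimes k_{J''}\le k_{J'J''}$. Thus $k_\cP$ decreases to a limit
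$\Phi(k)_I$, and the family $\Phi(k)$ is multiplicative. Informally, $\Phi(k)$
applies $k$ at every isolated point.

The following properties pass from $k_\cP$ to the limit. The map $\Phi$ is
monotone. If $k,l$ commute, then $\Phi(k)\Phi(l)=\Phi(kl)$. If $r$ is a
projection, then $\Phi(r)$ is a subsystem and
$\Phi(r)\Phi(k)\Phi(r)=\Phi(rkr)$. Also $P\le\Phi(p)$, since $P_J\le p_J$.
Finally,
\[
1-\Phi(r)_I=\bigvee_{J\subset I}\pi_J(1-r)=\bigvee_{J\subset I}\iota_J(1-r),
\]
which means that
\begin{equation}\label{Phir}
\Phi(r)=\sub{\nu+\iota(r)}.
\end{equation}

\begin{lemma}\label{Phiprod}
Let $E=A\otimes B$, and let $k=k^A\oplus k^B$ be a positive contraction on
$K_A\oplus K_B$. Then $\Phi(k)=\Phi^A(k^A)\otimes\Phi^B(k^B)$.
\end{lemma}

\begin{proof}
Since $k=(k^A\oplus1)(1\oplus k^B)$, we may assume $k^B=1$. Then
\[
k_J=k^A_J\otimes\Om^B_J+1\otimes(1-\Om^B_J)\ge k^A_J\otimes1,
\]
so $\Phi(k)\ge\Phi^A(k^A)\otimes1$.

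For the converse, let $a_J$ be the product of $\pi^A_J$ and the projections
$\Om^A$ of all other cells. The $a_J$ are orthogonal, with sum $\pi^A_I$. The
operator $k_\cP$ agrees with $k^A_I\otimes1$ on the range of
$\sum_Ja_J\otimes\Om^B_J$, and this projection tends to $\pi^A_I\otimes1$ by
Lemma \ref{coll}. So $\Phi(k)_I$ agrees with $k^A_I\otimes1$ on the range of
$\pi^A_I\otimes1$. On the orthogonal complement, $k^A_I\otimes1$ is the
identity. Hence $\Phi(k)_I\le k^A_I\otimes1$. Apply this to each cell of a
partition, take the tensor product, and pass to the limit.
\end{proof}

Now fix two decompositions $E=A\otimes B=C\otimes D$. The operator $x=(p-q)^2$
commutes with $p$ and $q$, and $0\le x\le1$. Direct calculation gives
\begin{equation}\label{angles}
pqp=p(1-x),\quad pq'p=px,\quad p'qp'=p'x,\quad p'q'p'=p'(1-x).
\end{equation}
The same identities hold with the letters $p$ and $q$ interchanged. Put
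\[
h=\min(x,1-x).
\]
All four operators in \eqref{angles} are at most $1-h$.

\begin{proposition}\label{inj}
The operators $\Phi(1-h)_I$ are injective.
\end{proposition}

\begin{proof}
Let $G_I$ be the support projection of $\Phi(1-h)_I$. Then $G$ is a subsystem.
Since $h$ commutes with $p$ and $q$, Lemma \ref{Phiprod} gives
$G=G^A\otimes G^B=G^C\otimes G^D$. In particular $G$ commutes with
$P,P',Q,Q'$.

Let $\xi\in E_J$ lie in the range of $P_J(1-G_J)$. Then $\Phi(p)_J\xi=\xi$, so
\[
\|Q_J\xi\|^2\le\langle\Phi(q)_J\xi,\xi\rangle
=\langle\Phi(pqp)_J\xi,\xi\rangle\le\langle\Phi(1-h)_J\xi,\xi\rangle=0 .
\]
Thus $Q_JP_J(1-G_J)=0$. The other three pairs are treated in the same way, and
we obtain
\begin{equation}\label{orth}
(Q_J+Q'_J)(P_J+P'_J)(1-G_J)=0 .
\end{equation}
Since $1-G_J\le1-\Om_J$, we have $(1-G_J)(P_J+P'_J)=(1-G_J)(1-M_J)$. By Lemma
\ref{first}(a), applied to each decomposition, both sums
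\[
\sum_JG_{<J}(1-G_J)(Q_J+Q'_J),\qquad\sum_JG_{<J}(1-G_J)(P_J+P'_J)
\]
converge to $1-G_I$. Their product is zero by \eqref{orth}. Hence $G_I=1$.
\end{proof}

\section[The refinement constructed]
{\raggedright The refinement constructed}\label{sec:6}

We keep the two decompositions. For a colouring $V\le\nu$ and a projection $r$
on $K$, put
\[
E(V,r)=\sub{V+\iota(r)} .
\]
This subsystem prescribes a colour at non-isolated first points and a subspace
of states at isolated points. By \eqref{meet} and \eqref{Phir} it is the
product of the commuting projections $\sub{V+\iota}$ and $\Phi(r)$.

Call two projections $r,s$ on $K$ \emph{close} if they commute with $h$ and
\[
rsr=r(1-h),\qquad srs=s(1-h).
\]

\begin{lemma}\label{rotate}
If $r,s$ are close, then $E(V,r)\cong E(V,s)$ for every colouring $V\le\nu$.
\end{lemma}

\begin{proof}
Denote the two subsystems by $R$ and $S$. Then
\[
RSR=\sub{V+\iota}\,\Phi(rsr)=R\,\Phi(1-h).
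\]
This operator is self-adjoint, so $R$ commutes with $\Phi(1-h)$. By
Prop.~\ref{inj}, $RSR$ is injective on the range of $R$. Likewise $SRS$ is
injective on the range of $S$. So $S_tR_t$ maps the range of $R_t$ injectively
onto a dense subspace of the range of $S_t$. These maps form a multiplicative
family. The unitary parts of their polar decompositions are again
multiplicative, and give the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $A\otimes B$ and $C\otimes D$ with one system $E$, and choose a
normalized unit. Put
\[
V=X^P\nu,\quad V'=\nu-V,\quad W=X^Q\nu,\quad W'=\nu-W .
\]
These colourings commute, by Prop.~\ref{clone}. By \eqref{splitX} and Lemma
\ref{recover},
\[
A=E(V,p),\quad B=E(V',p'),\quad C=E(W,q),\quad D=E(W',q').
\]
If $r$ commutes with $q$, then $V+\iota(r)$ commutes with $X^Q=W+\iota(q)$,
and Prop.~\ref{factor} gives
\[
E(V,r)\cong E(VW,rq)\otimes E(VW',rq').
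\]
The same holds for $V'$ in place of $V$, and with the two decompositions
interchanged.

Let $e$ be the spectral projection of $x$ for $[0,\frac12]$, and $e'=1-e$.
Then $h=x$ on $eK$, and $h=1-x$ on $e'K$. By \eqref{angles} the following four
pairs are close:
\begin{equation}\label{pairs}
(pe,\,qe),\qquad(p'e,\,q'e),\qquad(pe',\,q'e'),\qquad(p'e',\,qe').
\end{equation}
The sum of a close pair under $e$ and a close pair under $e'$ is close. Using
Lemma \ref{rotate} and then Prop.~\ref{factor}, we obtain
\begin{alignat*}{2}
A&\cong E(V,\,qe+q'e')&&\cong E(VW,qe)\otimes E(VW',q'e'),\\
B&\cong E(V',\,q'e+qe')&&\cong E(V'W,qe')\otimes E(V'W',q'e),\\
C&\cong E(W,\,pe+p'e')&&\cong E(VW,pe)\otimes E(V'W,p'e'),\\
D&\cong E(W',\,p'e+pe')&&\cong E(VW',pe')\otimes E(V'W',p'e).
\end{alignat*}
Each of the colourings $VW,VW',V'W,V'W'$ occurs twice on the right, with two
projections that form one of the pairs \eqref{pairs}. By Lemma \ref{rotate}
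the two corresponding systems are isomorphic. Call them
$E_{11},E_{12},E_{21},E_{22}$, respectively.
\end{proof}

\section[Splitting off a type I factor]
{\raggedright Splitting off a type $\tI$ factor}\label{sec:7}

\begin{lemma}\label{split}
Let $r$ be the projection onto a subspace $L\subset K$. If the operators
$\Phi(1-\eps r)_I$ are injective for some $\eps\in(0,1)$, then
$E\cong\Ga(L)\otimes E'$, where $E'$ is the subsystem $\Phi(1-r)$.
\end{lemma}

\begin{proof}
By \eqref{picut}, all the $\pi_J(r)$ commute, and the integer-valued operators
$N_\cP=\sum_J\pi_J(r)$ increase with $\cP$. Let $N_I$ be their supremum, with
values in $\{0,1,\dots,\infty\}$. Then $N_I=\sum_JN_J$ and
$\Phi(1-\eps r)_I=(1-\eps)^{N_I}$. By the hypothesis $N_I$ is finite. The
space $E'_I$ is the kernel of $N_I$.

Write $v$ for the vacuum of $\Ga(L)$. Let $w_J:\Ga(L)_J\otimes E'_J\to E_J$ be
the partial isometry with initial space
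\[
(v\otimes E'_J)\oplus(L_2(J;L)\otimes u)
\]
that acts on the two summands by the inclusions of $E'_J$ and $L_2(J;L)$ into
$E_J$. These two subspaces of $E_J$ are orthogonal. By \eqref{picut},
$w_{J'}\otimes w_{J''}$ extends $w_{J'J''}$. Therefore the partial isometries
$w_\cP=\bigotimes_Jw_J$ converge, and their limits form a multiplicative
family. It remains to show that the initial and final projections of $w_\cP$
tend to $1$.

Restrict to the $n$-particle subspace of $\Ga(L)_I$. The initial projection
excludes two events: that two particles lie in one cell, and that a particle
lies in a cell $J$ where $\Om_J$ fails for $E'$. The projection of the first
event tends to $0$. That of the second is at most
$\sum_{i=1}^n\sum_Ja_{i,J}\otimes(1-\Om_J)$, where $a_{i,J}$ says that the
$i$-th particle from the left lies in $J$. This tends to $0$ by Lemma
\ref{coll}.

The final projection says that in each cell either $N_J=0$ or $\pi_J(r)=1$.
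Since $N_J\ge\pi_J(r)$, it dominates the projection of the event $N_\cP=N_I$.
The latter increases to $1$, because $N_I$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Suppose that $h\ne0$. Choose $\eps>0$ such that the spectral projection $s$ of
$h$ for $[\eps,\frac12]$ is nonzero. It commutes with $p$ and $q$. None of
$p,p',q,q'$ vanishes on $sK$; otherwise $x$ would be a projection on $sK$, and
$h$ would vanish there.

Let $h^A$ be the restriction of $h$ to $K_A$. By Prop.~\ref{inj} and Lemma
\ref{Phiprod}, $\Phi^A(1-h^A)$ is injective. On $K_A$ we have
$1-h^A\le1-\eps sp$, so $\Phi^A(1-\eps sp)$ is injective too. By Lemma
\ref{split}, $\Ga(spK)$ divides $A$, and $A$ is not reduced. The same applies
to $B$, $C$ and $D$, contrary to the hypothesis.

Thus $h=0$, so $x$ is a projection. By \eqref{angles} $pqp$ is a projection,
so $p$ and $q$ commute. By \eqref{splitX} and Prop.~\ref{clone}, the
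colourings $X^P$ and $X^Q$ commute. The theorem now follows from Lemma
\ref{recover}, \eqref{meet} and Prop.~\ref{factor}.
\end{proof}

\section[Primes and gauge groups]{\raggedright Primes and gauge groups}
\label{sec:8}

\begin{lemma}\label{noescape}
Let $E=F_j\otimes F_j^c$ be a family of decompositions, with all $F_j$ prime
and $\bigcap_jF_j^c=\C u$. Then every prime factor $A$ through $u$ that is not
of type $\tI$ is one of the $F_j$.
\end{lemma}

\begin{proof}
The system $A$ is reduced. By Theorem \ref{strict},
$A=(A\cap F_j)\otimes(A\cap F_j^c)$, and $A\cap F_j$ is also a factor of
$F_j$. Since $A$ and $F_j$ are prime, either $A=F_j$ or $A\subset F_j^c$. The
latter cannot hold for all $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arith}]
(a) This is immediate from Theorem \ref{main}.

(b) By induction we may assume that $F$ is prime. Theorem \ref{main} gives
\[
F\cong E_{11}\otimes E_{12}\cong E_{11}\otimes E_{21},\quad
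A\cong E_{21}\otimes E_{22},\quad B\cong E_{12}\otimes E_{22}.
\]
If $E_{11}$ is trivial, then $E_{12}\cong F\cong E_{21}$. Otherwise $E_{12}$
and $E_{21}$ are both trivial. In either case $A\cong B$.

(c) Let $E=\bigotimes_jF_j$, and let $u$ be the product of the chosen units.
It suffices to show that if $F$ is prime and $F^{\otimes m}$ divides $E$, then
$F\cong F_j$ for at least $m$ indices $j$. If $F$ is not of type $\tI$, apply
Lemma \ref{noescape} to the $m$ copies of $F$, which are distinct factors
through $u$.

Now let $A\cong\Ga(\C^m)$ be a factor through $u$. If $F_j$ is not of type
$\tI$, then Theorem \ref{strict} shows that $A\cap F_j$ is a type $\tI$ factor
of $F_j$, hence trivial, and that $A\subset F_j^c$. So $A$ lies in the product
of those $F_j$ that are of type $\tI$. Comparing indices, there are at least
$m$ of them.

(d) For existence, take the greatest $n$ such that $\Ga(\C^n)$ divides $E$.
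Let $E=A\otimes B=C\otimes D$, with $A,C$ of type $\tI$ and $B,D$ reduced. By
Theorem \ref{strict}, $A\cap D$ and $B\cap C$ are type $\tI$ factors of
reduced systems. They are therefore trivial, so $A=C$ and $B=D$.

(e) Factors of a reduced system are reduced. By Theorem \ref{strict}, any two
factors $P,Q$ through $u$ commute, and $PQ$ is a factor through $u$. We have
$X^PX^Q=X^{PQ}$. By Lemma \ref{recover}, the map $P\mapsto X^P$ is injective
and its image is closed under complements. Thus it identifies the factors
through $u$ with a Boolean algebra of commuting colourings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauge}]
(a) At least one of $A,B$ is reduced. Let $\theta$ be an automorphism, and
write $v=\theta u=v^A\otimes v^B$. Apply Theorem \ref{strict}, with the unit
$v$, to the given decomposition and its image under $\theta$. The two
intersections
\[
\theta(A\otimes u^B)\cap(v^A\otimes B),\qquad
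\theta(u^A\otimes B)\cap(A\otimes v^B)
\]
are common factors of $A$ and $B$, hence trivial. Therefore
$\theta(A\otimes u^B)=A\otimes v^B$ and $\theta(u^A\otimes B)=v^A\otimes B$.
These restrictions define $\theta^A$ and $\theta^B$, and
$\chi=(\theta^A\otimes\theta^B)^{-1}\theta$ has the stated property. It fixes
$u$ and acts as the identity on $K=K_A\oplus K_B$. Hence it is the identity on
the classical part and fixes every unit.

(b) By Lemma \ref{noescape}, an automorphism $\theta$ maps the $m$ standard
factors through $u$ onto the $m$ standard factors through $\theta u$, in some
order. Compose $\theta$ with a permutation of the factors and argue as in (a).

(c) Group isomorphic primes together. By Theorem \ref{main}, every factor of a
finite product of primes is isomorphic to a subproduct, so (a) applies to
separate the groups. Type $\tI$ systems have transitive gauge groups
\cite[3.8.4]{Ar}. Finally, $\Mot(F)^m\rtimes S_m$ is transitive if and only if
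$\Mot(F)$ is, as one sees by considering units of the form $v^{\otimes m}$.
\end{proof}

For example, the system $E$ of \cite{Ts08} is reduced: otherwise it would be
the product of $\Ga(\C)$ and a system of index $0$, and its gauge group would
be transitive. So $\Mot(E\otimes\Ga(L))=\Mot(E)\times\Mot(\Ga(L))$ for every
$L$, and transitivity fails in every positive index.

\section[Systems without a prime factorization]
{\raggedright Systems without a prime factorization}\label{sec:9}

The first example is modelled on Hanf's Boolean algebra that absorbs two atoms
but not one \cite{Han}. It is built by filling the gaps of a Poisson process,
a variant of Liebscher's hole-filling procedure \cite{Li}.

Fix $m\ge2$ and a prime $F$ of type $\tII_0$, which exists by \cite{JMP}. Let
$J_n=(2^{-n},2^{-n+1})$ for $n\ge1$, and let $J_n^\circ$ be the closed middle
third of $J_n$. Choose a vector $\eta_n\in F_{J_n}$ of norm one that has the
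form $u\otimes\eta\otimes u$, with $\eta\in F_{J_n^\circ}$ orthogonal to $u$.

Let $Y\subset\Z$ be bounded below and contain all large integers. Put
$F^Y=\bigotimes_{y\in Y}F_y$, where the $F_y$ are copies of $F$. For $k\in\Z$
and large $n$, let $\xi^k_n\in F^Y_{J_n}$ be $\eta_n$ in the copy $F_{n+mk}$
and the unit in all other copies. Cut $(0,t)$ at the points $2^{-n}$. Let
$Z^k_t$ be the infinite tensor product of the spaces $F^Y_J$ over the
resulting intervals $J$, relative to the vectors $\xi^k_n$. Put
$Z_t=\bigoplus_{k\in\Z}Z_t^k$. Then $Z_s\otimes F^Y_t=Z_{s+t}$ associatively,
and this identity also makes $(Z_t)$ a measurable field. Define
\[
E^Y_t=F^Y_t\oplus\bigoplus_{l\ge1}\int^\oplus_{0<\tau_1<\dots<\tau_l<t}
F^Y_{\tau_1}\otimes Z_{\tau_2-\tau_1}\otimes\dots\otimes Z_{t-\tau_l}\,
d\tau_1\dots d\tau_l .
\]
The product concatenates two configurations of points $\tau_i$, and merges the
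last tensor factor of the first with the first tensor factor of the second. It
is unitary, associative and measurable. So $E^Y$ is an Arveson system
containing $F^Y$ and its unit $u$.

For fixed $y$ and $k$, all but at most one of the vectors $\xi_n^k$ equal the
unit in the copy $F_y$. Translating the labels $y$ by $m$ permutes the spaces
$Z^k$. Hence
\begin{equation}\label{two}
E^Y=F_y\otimes E^{Y\setminus\{y\}},\qquad E^Y\cong E^{Y+m}.
\end{equation}

On $E_T^Y$ define commuting observables $\sigma_y$ with values in
$[0,T]\cup\{\infty\}$ as follows. For $t\le T$, the event $\sigma_y>t$ is the
projection $\Om^{F_y}_{(0,t)}\otimes1$. So $\sigma_y$ is the first point of
the copy $F_y$.

\begin{lemma}\label{tails}
In any vector of $F_T^Y$, almost surely $\sigma_y=\infty$ for all large $y$.
In any vector of the other summands of $E^Y_T$, almost surely there are $\tau$
and $k$ such that $\sigma_y\in\tau+J^\circ_{y-mk}$ for all large $y$.
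\end{lemma}

\begin{proof}
The vectors in which a given event has probability one form a closed subspace,
so it suffices to check a total set. In $F^Y_T$, take the vectors that differ
from the unit in finitely many copies. In the other summands, fix $l$ and the
labels $k_1,\dots,k_l$. Take sections that equal $\xi_n^{k_i}$ on $\tau_i+J_n$
for all $i$ and all large $n$, and that involve only finitely many copies
elsewhere. For these the claim holds with $\tau=\tau_1$ and $k=k_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(a)]
By Lemma \ref{tails}, the intersection of the subsystems
$E^{Y\setminus\{y\}}$ lies in $F^Y$, and so equals $\C u$. Each $F_y$ has
index $0$, so the one-particle space of $E^Y$ lies in this intersection and
vanishes. Thus $E^Y$ is of type $\tII_0$. By Lemma \ref{noescape}, its prime
factors through $u$ are exactly the $F_y$.

Put $Y_r=\{y\in\Z:y>-r\}$ and $E=E^{Y_0}$. By \eqref{two},
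$E^{Y_r}\cong E\otimes F^{\otimes r}$, and $E^{Y_r}\cong E$ when $m$ divides
$r$.

Conversely, let $\theta:E^{Y_r}\to E^{Y_0}$ be an isomorphism. Since the index
is $0$, we may multiply $\theta$ by scalars so that $\theta u=u$. Then
$\theta F_y=F_{g(y)}$ for a bijection $g:Y_r\to Y_0$. By Lemma \ref{recover},
$\theta$ also matches the complementary factors. Hence
$\theta\sigma_y\theta^{-1}=\sigma_{g(y)}$.

Take $T=2$, and let $\zeta\in E_2^{Y_r}$ be the vector in the summand $l=1$,
$k=0$ given by $u\otimes\bigl(\bigotimes_{n\ge1}\xi_n^0\bigr)\otimes u$ for
$\tau_1\in(0,1)$, and by $0$ for other $\tau_1$. In $\zeta$, almost surely
there is $\tau$ with $\sigma_n\in\tau+J_n^\circ$ for all $n\ge1$. So in
$\theta\zeta$, almost surely there is $\tau$ with
$\sigma_{g(n)}\in\tau+J_n^\circ$ for all $n\ge1$. By Lemma \ref{tails} there
are also $\tau'$ and $k$ with $\sigma_{g(n)}\in\tau'+J^\circ_{g(n)-mk}$ for
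all large $n$. Letting $n\to\infty$ gives $\tau=\tau'$. The intervals
$J_n^\circ$ are disjoint, so $g(n)=n+mk$ for all large $n$.

For large $N$, the bijection $g$ therefore maps the $N+r$ elements of $Y_r$
not exceeding $N$ onto the $N+mk$ elements of $Y_0$ not exceeding $N+mk$. Thus
$r=mk$.
\end{proof}

This system $E$ is not a product of primes. Such a product would have to be
$F^{\otimes\infty}$, which absorbs $F$.

\begin{proof}[Proof of Theorem \ref{limits}(b)]
Take a black noise over the plane, such as the noise of percolation \cite{SS}
or of the Brownian web \cite{EF}. For a bounded interval $S$, let $E^S_t$ be
the $L_2$ space of the rectangle $(0,t)\times S$. This is a nontrivial Arveson
system with unit $u=1$. Its one-particle space is the first chaos of the
corresponding noise over $\R$, which vanishes \cite[Sect.~1.6]{Ts14}. So $E^S$
is of type $\tII_0$. Cutting $S$ into $S',S''$ gives a decomposition
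$E^S=E^{S'}\otimes E^{S''}$.

Suppose that $A$ is a prime factor of $E^S$ through $u$. By Theorem
\ref{strict}, $A$ lies in, and is a factor of, one of $E^{S'},E^{S''}$.
Repeated bisection gives a point $c$ such that $A_1\ominus\C u$ lies in
\[
H_c=\bigcap_{\eps>0}E_1^{(c-\eps,c+\eps)}\ominus\C u .
\]
The spaces $H_c$, $c\in\R$, are pairwise orthogonal by independence. They all
have the same dimension, by vertical translation invariance. By separability
they vanish. So $A$ is trivial, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Ar89} W.~Arveson, \emph{An addition formula for the index of
semigroups of endomorphisms of $B(H)$}, Pacific J. Math. \textbf{137} (1989),
19--36.

\bibitem{Ar} W.~Arveson, \emph{Noncommutative dynamics and $E$-semigroups},
Springer, 2003.

\bibitem{BLMS} B.V.R.~Bhat, V.~Liebscher, M.~Mukherjee, M.~Skeide, \emph{The
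spatial product of Arveson systems is intrinsic}, J. Funct. Anal.
\textbf{260} (2011); arXiv:1006.2746.

\bibitem{BLM} B.V.R.~Bhat, J.M.~Lindsay, M.~Mukherjee, \emph{Additive units of
product systems}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{CJT} C.C.~Chang, B.~J\'onsson, A.~Tarski, \emph{Refinement properties
for relational structures}, Fund. Math. \textbf{55} (1964), 249--281.

\bibitem{EF} T.~Ellis, O.N.~Feldheim, \emph{The Brownian web is a
two-dimensional black noise}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{52} (2016); arXiv:1203.3585.

\bibitem{Hal} P.R.~Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc.
\textbf{144} (1969), 381--389.

\bibitem{Han} W.~Hanf, \emph{On some fundamental problems concerning
isomorphism of Boolean algebras}, Math. Scand. \textbf{5} (1957), 205--217.

\bibitem{JMP} C.~Jankowski, D.~Markiewicz, R.T.~Powers, \emph{Aligned
CP-semigroups}, Int. Math. Res. Not. (2015).

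\bibitem{Li} V.~Liebscher, \emph{Random sets and invariants for (type II)
continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc.
\textbf{199} (2009); arXiv:math/0306365.

\bibitem{Li15} V.~Liebscher, \emph{The relation of spatial and tensor product
of Arveson systems --- the random set point of view}, preprint, 2015.

\bibitem{MP} D.~Markiewicz, R.T.~Powers, \emph{Local unitary cocycles of
$E_0$-semigroups}, J. Funct. Anal. \textbf{256} (2009); arXiv:0805.2821.

\bibitem{OP} N.~Ozawa, S.~Popa, \emph{Some prime factorization results for
type $\tII_1$ factors}, Invent. Math. \textbf{156} (2004), 223--234.

\bibitem{SS} O.~Schramm, S.~Smirnov, \emph{On the scaling limits of planar
percolation} (with an appendix by C.~Garban), Ann. Probab. \textbf{39} (2011),
1768--1814.

\bibitem{Ts04} B.~Tsirelson, \emph{Nonclassical stochastic flows and
continuous products}, Probab. Surveys \textbf{1} (2004), 173--298.

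\bibitem{Ts08} B.~Tsirelson, \emph{On automorphisms of type II Arveson systems
(probabilistic approach)}, New York J. Math. \textbf{14} (2008), 539--576.

\bibitem{Ts14} B.~Tsirelson, \emph{Noise as a Boolean algebra of
$\sigma$-fields}, Ann. Probab. \textbf{42} (2014), 311--353.

\bibitem{WZ} W.K.~Wootters, W.H.~Zurek, \emph{A single quantum cannot be
cloned}, Nature \textbf{299} (1982), 802--803.

\end{thebibliography}

\end{document}
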